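\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bianchi permutability of all orders for isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Darboux transformations of an isothermic surface are combined by Bianchi permutability if their spectral parameters differ, and by a Sym--type formula of Cho, Leschke and Ogata if they agree. We classify the iterated Darboux transforms of an isothermic surface in $S^n$, for any number of steps and any real parameters, without non--degeneracy assumptions. They are indexed by the vertices of a product of trees, and each is given by one Pfaffian in parallel sections and their spectral derivatives. We determine exactly when two vertices give the same surface. We then show that an iterated transform is closed if and only if every step of a reduced chain leading to it is closed.
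\end{abstract}

\maketitle

\section{Introduction}

The transformation theory of isothermic surfaces goes back to Darboux \cite{darboux}, who attached to each such surface a family of new ones, depending on a real spectral parameter and an initial condition. Bianchi \cite{bianchi} found that two Darboux transforms with different parameters have a common transform which needs no new integration. For equal parameters his construction returns the original surface.

Cho, Leschke and Ogata \cite{clo} filled this gap for surfaces in $S^4$. They proved that every two--step transform is given either by Bianchi permutability or by a Sym--type formula, in which a parallel section is differentiated in the spectral parameter. They observed that the construction can be repeated, and they gave sufficient conditions for a second step to close when the first one is closed.

Repeating the construction produces surfaces one at a time. It does not tell us when two sequences of transformations lead to the same surface. Nor does it identify the closed surfaces, since a sequence might pass through non--closed surfaces and close up only at the end. Moreover, the formulae assume that certain pairs of the surfaces involved never meet.

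The purpose of this paper is to settle these questions for every isothermic immersion $f:M\to S^n$, $n\ge3$, any number of steps and arbitrary real parameters. There are three main results.

First, \emph{the chains of Darboux transforms of $f$ are the paths in a product of trees $\cX$, and the last surface depends only on the end point} (Theorem \ref{thm:main}). A vertex of $\cX$ is a finite set of jets, in the spectral parameter, of null parallel sections. Its surface is given by one Pfaffian, in which a parameter of multiplicity $m$ contributes derivatives up to order $m-1$. Singular steps are allowed: every surface obtained is a $C^1$ branched conformal immersion of the universal cover, smooth off a discrete set.

Second, \emph{two vertices give the same surface if and only if they differ by an element of a group $\cG$ of rational Killing fields} (Theorem \ref{thm:relations}). This group acts freely. It is non--trivial precisely when $f$ has a polynomial Killing field with a non--zero real eigenvalue at some real parameter. Otherwise, permuting steps and cancelling a step against its inverse account for all coincidences. This is the case, for instance, for compact isothermic surfaces of genus at least two in $S^3$.

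Third, \emph{an iterated transform is closed if and only if all surfaces in a reduced chain leading to it are closed} (Theorem \ref{thm:closing}). Equivalently, its jets are invariant under the holonomy of $f$. No assumption on the holonomy or on the topology of $M$ is needed.

Our setting is the gauge theory of isothermic surfaces in any codimension \cite{burstall,bdpp,bs}, where a Darboux transformation is a simple factor dressing in the sense of \cite{tu}. Several of our tools have models elsewhere. Pfaffians describe iterated Moutard transformations \cite{an}, and spectral derivatives occur in Matveev's Wronskian formula for KdV \cite{matveev}. Encoding solutions by subspaces of Laurent series is the idea of \cite{sw}, and trees of lattices belong to Bruhat--Tits theory, see \cite{serre}. Our second result has an analogue in the link between periodic dressing chains and finite--gap potentials \cite{vs}. Singular Darboux transforms appear in \cite{blpp}, and the branching of two--step minimal Darboux transforms with distinct parameters was recently computed in \cite{ty}. As in \cite{clo}, all parameters are real; the transforms with complex parameter of \cite{leschke} are not considered.

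Section \ref{sec:background} recalls the facts we need, and Section \ref{sec:main} proves the three results. In Section \ref{sec:sor} we apply them to list the closed Darboux transforms of all orders of a surface of revolution.

\section{Background}\label{sec:background}

Throughout, $M$ is a connected Riemann surface with universal cover $\tilde M$, and $\R_*=\R\setminus\{0\}$. A \emph{discrete} subset of $\tilde M$ is one without accumulation points, so its complement is connected.

\subsection{The light cone}

Let $V=\R^{n+1,1}$, $n\ge 3$, and view $S^n$ as the set of null lines in $V$. A map $f$ into $S^n$ is then a null line subbundle $L$ of the trivial bundle with fibre $V$. The quaternionic model used in \cite{clo} corresponds to $n=4$. We identify $\bigwedge^2V$ with $\so(V)$ by $(u\wedge v)w=(u,w)v-(v,w)u$.

We use two standard properties of the Lorentzian signature. An eigenvalue of an element of $\so(V)$ with non--zero real part is real and simple. If $\zeta\in\so(V)$ is nilpotent and non--zero, then the image of $\zeta^2$ is a null line.

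Null vectors $v_0,v_\infty$ with $(v_0,v_\infty)=-1$ give a \emph{Euclidean chart} with values in $\R^n=\{v_0,v_\infty\}^\perp$. If $f$ is represented by $x$ in this chart, then $L$ is spanned by $\psi=v_0+x+\frac12|x|^2v_\infty$. For $y\in\R^n$ put $\tilde y=y+(x,y)v_\infty\in\{\psi,v_\infty\}^\perp$. Then
\begin{equation}\label{eq:frame}
d\psi=\widetilde{dx},\qquad d\tilde y=\widetilde{dy}+(dx,y)v_\infty .
\end{equation}

\subsection{Isothermic surfaces and Darboux transforms}

A conformal immersion $f:M\to S^n$ is \emph{isothermic} if it comes with a non--zero closed $1$--form $\eta$ with values in $L\wedge L^\perp$. The \emph{associated family} $d_\lambda=d+\lambda\eta$ consists of flat metric connections. By \cite[\S1.3.1]{bs} there is a non--zero holomorphic quadratic differential $q$ on $M$ such that, in every Euclidean chart,
\begin{equation}\label{eq:omega}
\eta=\psi\wedge\tilde\omega,\qquad \omega(TM)\subset dx(TM),\qquad (\omega(X),dx(Y))=\operatorname{Re}q(X,Y).
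\end{equation}
In particular, $f$ and $q$ determine $\eta$.

A \emph{Darboux transform} $\hat f$ with parameter $\varrho\in\R_*$ is given by a $d_\varrho$--parallel null line bundle $\hat L$ over $\tilde M$. We allow $\hat f$ to meet $f$. It is \emph{closed} if it descends to $M$.

Write a null parallel section of $\hat L$ as $a\psi+\tilde y+bv_\infty$. By \eqref{eq:frame}, we have $|y|^2=2ab$ and
\[
da=\varrho(\omega,y),\qquad dy=-a\,dx+\varrho b\,\omega,\qquad db=-(dx,y).
\]
Put $T=\hat x-x=y/a$ and $S=T/|T|^2=y/(2b)$. We obtain the Riccati equation of \cite{hp,burstall} in two forms:
\begin{equation}\label{eq:riccati}
d\hat x=\tfrac\varrho2P_T\,\omega,\qquad dS=\tfrac\varrho2\,\omega-P_S\,dx,\qquad\text{where } P_Ty=|T|^2y-2(y,T)T .
\end{equation}
The map $P_T$ is $|T|^2$ times a reflection. So $\hat f$ is a conformal immersion wherever $\hat f\neq f$ and $q\ne0$.

\begin{theorem}[{\cite[Theorem 3.10]{bdpp}, \cite[\S1.3.2]{bs}}]\label{thm:sfd}
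On the set where $\hat f\ne f$ and $q\neq0$, the transform $\hat f$ is isothermic with the same differential $q$. Its associated family is $\Gamma\cdot d_\lambda=\Gamma\circ d_\lambda\circ\Gamma^{-1}$, where
\[
\Gamma(\lambda)=1-\tfrac\lambda\varrho\ \text{ on }\hat L,\qquad \Gamma(\lambda)=1\ \text{ on }(L\oplus\hat L)^\perp,\qquad \Gamma(\lambda)=(1-\tfrac\lambda\varrho)^{-1}\ \text{ on }L .
\]
\end{theorem}

Let $\cN(L)=L+\lambda^{-1}V[[\lambda^{-1}]]$ be the set of series at $\lambda=\infty$ whose value there is finite and lies in $L$. Decomposing along $L\oplus(L\oplus\hat L)^\perp\oplus\hat L$ shows that
\begin{equation}\label{eq:infinity}
\Gamma(0)=1,\qquad \Gamma\,\cN(L)=\cN(\hat L).
\end{equation}

\section{Bianchi permutability of all orders}\label{sec:main}

\subsection{Singular Darboux transforms}

To iterate without restrictions we need a class of surfaces which is preserved by all Darboux transformations.

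Let $z=e^w$ be a holomorphic coordinate centred at $p\in\tilde M$, and put $r=|z|$. We measure $1$--forms with respect to $|dw|$, and regard $\C$ as a plane in $\R^n$. A continuous map $f$, smooth on a punctured neighbourhood of $p$, has \emph{order} $\kappa\ge1$ at $p$ if
\[
dx=z^\kappa dw+o(r^\kappa)\qquad (r\to0)
\]
in some Euclidean chart centred at $f(p)$. The same then holds in any such chart, after a similarity. The differential of $f$ extends continuously to $p$, so $f$ is $C^1$ there.

\begin{definition}
A continuous map $\tilde M\to S^n$ is \emph{admissible} if it has the following two properties. Off a discrete set it is a smooth isothermic conformal immersion with differential $q$. At every point it has an order $\kappa\equiv\pm1\pmod{\ell+2}$, where $\ell\ge0$ is the vanishing order of $q$ at that point.
\end{definition}

An isothermic immersion is admissible, with $\kappa=1$ everywhere.

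\begin{lemma}\label{lem:singular}
Let $f$ be admissible, and let $\hat L$ be a $d_\varrho$--parallel null line bundle defined off a discrete set. Then $\hat f$ extends to an admissible map, which meets $f$ only in a discrete set.
\end{lemma}

\begin{proof}
Fix $p$ and put $e=\ell+2-\kappa$, a non--zero integer. We have $q=(cz^{\ell+2}+o(r^{\ell+2}))dw^2$ with $c\ne0$, so \eqref{eq:omega} gives
\[
x=z^\kappa/\kappa+o(r^\kappa),\qquad \omega=\overline{cz^e\,dw}+o(r^e).
\]
Note that $P_Ty=-T^2\bar y$ for $T,y\in\C$. Below, $c_1,c_2,c_3$ are non--zero complex constants.

Suppose first that $T=O(r^\kappa)$. Then $\hat x\to0$, and $d\hat x=O(r^{\kappa+\ell+2})$ by \eqref{eq:riccati}. Hence $\hat x=o(r^\kappa)$ and $T=-z^\kappa/\kappa+o(r^\kappa)$. Using \eqref{eq:riccati} again,
\[
d\hat x=c_1z^{\kappa+\ell+2}dw+o(r^{\kappa+\ell+2}),
\]
so $\hat f$ has order $\kappa+\ell+2$.

Otherwise, $U=r^\kappa S$ tends to zero along some sequence $z_j\to0$. With $s=\log r$, \eqref{eq:riccati} gives
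\[
|dU-\kappa U\,ds|\le C(r^{\ell+2}+|U|^2).
\]
Integrating around the circles $|z|=|z_j|$ shows that $U\to0$ uniformly on these circles. Fix $0<\delta<\kappa/(2C)$. For small $r$ we have $\partial_s|U|>0$ wherever $|U|=\delta$, so the bound $|U|\le\delta$ propagates inwards along rays. Hence $U\to0$ as $z\to0$.

It follows that $P_S\,dx=o(|S|)$, and so $-\partial_s|S|\le Cr^e+\frac14|S|$ near $p$. Gronwall's inequality gives $S=O(r^e+r^{-1/4})$. We distinguish the two signs of $e$.

If $e<0$, then $P_S\,dx=O(r^{2e+\kappa})=o(r^e)$. Integrating the equation for $S$ along rays gives $S=\overline{c_2z^e}+o(r^e)$. Thus $T=z^{-e}/c_2+o(r^{-e})$, so $\hat x\to0$ and $d\hat x=c_3z^{-e}dw+o(r^{-e})$. The order is $-e$.

If $e>0$, then $dS=O(r^{1/2})$, so $S$ has a finite limit at $p$. Therefore $\hat f$ has a limit in $S^n$, different from $f(p)$. Change the chart so that this limit is finite. Then $T\to T_0\neq0$ and $d\hat x=\frac\varrho2P_{T_0}\omega+o(r^e)$. The order is $e$.

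In every case the new order is $\equiv\pm\kappa\pmod{\ell+2}$, and $\hat f\ne f$ on a punctured neighbourhood of $p$. Theorem \ref{thm:sfd} completes the proof.
\end{proof}

From now on we fix an isothermic immersion $f:M\to S^n$. A \emph{chain} is a sequence $f=f_0,f_1,\dots,f_k$ together with parameters in $\R_*$, such that each $f_j$ is a Darboux transform of $f_{j-1}$, in the sense of Lemma \ref{lem:singular}, with the $j$th parameter. All $f_j$ are admissible.

Off a discrete set $Z$, Theorem \ref{thm:sfd} applies to each step. The product $R=\Gamma_k\cdots\Gamma_1$ of the simple factors is orthogonal and rational in $\lambda$, and its finite poles lie among the parameters. By \eqref{eq:infinity}, it satisfies
\begin{equation}\label{eq:R}
R\cdot d_\lambda=d^k_\lambda,\qquad R(0)=1,\qquad R\,\cN(L)=\cN(L_k),
\end{equation}
where $d^k_\lambda$ is the associated family of $f_k$.

\subsection{Jets of parallel sections and lattices}

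Fix $\varrho\in\R_*$ and put $t=\lambda-\varrho$ and $\cO=\R[[t]]$. Let $\cP=\cP_\varrho$ be the $\cO$--module of formal series $\varphi=\sum_{a\ge0}[\varphi]_at^a$, with smooth coefficients $\tilde M\to V$, which satisfy $d_\lambda\varphi=0$. Parallel transport is analytic in $\lambda$, so evaluation at any point of $\tilde M$ is an isometry $\cP\cong V[[t]]$.

A \emph{lattice} is a finitely generated $\cO$--submodule $\Lambda\subset\cP[t^{-1}]$ which equals its dual $\{v:(v,\Lambda)\subset\cO\}$. An element $u$ of a lattice $\Lambda$ is \emph{null} if $(u,u)=0$ and $u\notin t\Lambda$.

For null $\varphi\in\cP$, choose a null $\varphi'\in\cP$ with $(\varphi,\varphi')=-1$, and let $W=\{\varphi,\varphi'\}^\perp\subset\cP$. The form on $W/tW$ is positive definite. For $m\ge0$ we obtain the lattice
\begin{equation}\label{eq:lattice}
\begin{split}
\Lambda(\varphi,m)&=\cO t^{-m}\varphi\oplus W\oplus\cO t^m\varphi'\\
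&=\{v\in\cO t^{-m}\varphi+\cP:\ (v,\varphi)\in t^m\cO\}.
\end{split}
\end{equation}
The \emph{neighbours} of a lattice $\Lambda$ are the lattices $\cO t^{-1}u+\{v\in\Lambda:(v,u)\in t\cO\}$, with $u\in\Lambda$ null.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item Every lattice has the form $\Lambda(\varphi,m)$. It determines, and is determined by, the integer $m$ and the class of $\varphi$ modulo $t^m$ up to units of $\cO$.
\item The neighbours of $\Lambda$ correspond bijectively to the null lines in $\Lambda/t\Lambda$. For $m\ge1$, the neighbours of $\Lambda(\varphi,m)$ are $\Lambda(\varphi,m-1)$ and the lattices $\Lambda(\tilde\varphi,m+1)$ with $\tilde\varphi\equiv\varphi\bmod t^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m$ be least with $t^m\Lambda\subset\cP$. By duality $t^m\cP\subset\Lambda$. So $m\ge0$, and $m=0$ means $\Lambda=\cP$.

Let $m\ge1$, and choose $u\in t^m\Lambda$ with $[u]_0\ne0$. Then $(u,u)\in t^{2m}\cO$. Choose a null $\varphi'\in\cP$ with $(u,\varphi')=-1$, and put $\varphi=u+\frac12(u,u)\varphi'$. Then $\varphi$ is null, and $\Lambda$ contains $t^m\varphi'$ and $t^{-m}\varphi$. These two vectors span a unimodular plane, which splits off orthogonally from $\Lambda$. Its complement is a self--dual submodule of $W[t^{-1}]$. As $W/tW$ is definite, a vector $w\in W[t^{-1}]$ with $(w,w)\in\cO$ lies in $W$. So the complement is contained in $W$, and equals $W$ by duality.

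The lattice determines $t^m\Lambda+t^m\cP=\cO\varphi+t^m\cP$. Conversely, if $\tilde\varphi=\varphi+t^mv$ is null, then $(\varphi,v)\in t^m\cO$. Hence $\varphi$ and $\tilde\varphi$ define the same set in the second line of \eqref{eq:lattice}.

(2) By \eqref{eq:lattice}, $\Lambda$ is isometric to $\cP$. So (1), with $m=1$, shows that a neighbour determines and is determined by the line of $u$ in $\Lambda/t\Lambda$. Since $W/tW$ is definite, every null line in $\Lambda/t\Lambda$ is represented either by $u=t^m\varphi'$ or by
\[
u=t^{-m}\tilde\varphi,\qquad \tilde\varphi=\varphi+t^mw+\tfrac12(w,w)t^{2m}\varphi',\quad w\in W.
\]
For $m\geq1$, the first choice gives $\Lambda(\varphi,m-1)$. For any null $\tilde\varphi\equiv\varphi\bmod t^m$ we have $\Lambda=\Lambda(\tilde\varphi,m)$, and $u=t^{-m}\tilde\varphi$ gives $\Lambda(\tilde\varphi,m+1)$.
\end{proof}

Thus the lattices form a tree $\cX_\varrho$ with root $\cP$. The vertex $\Lambda(\varphi,m)$ is at distance $m$ from the root, and we call $m$ its \emph{multiplicity}. For $m\ge1$, evaluating at a base point identifies these vertices with the $(m-1)$--jets at $\varrho$ of curves $\lambda\mapsto\R\varphi^\lambda\in S^n$. In particular, $\varphi$ can always be taken to be the Taylor series of an analytic family of null $d_\lambda$--parallel sections.

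\begin{definition}
Let $\cX$ be the set of families $\Lambda=(\Lambda_\varrho)_{\varrho\in\R_*}$, $\Lambda_\varrho\in\cX_\varrho$, with $\Lambda_\varrho=\cP_\varrho$ for all but finitely many $\varrho$. Two families are joined by an edge with label $\varrho$ if they differ only at $\varrho$ and are neighbours there. The \emph{root} is $(\cP_\varrho)_\varrho$.
\end{definition}

\subsection{Permutability and a closed formula}

Let $\Lambda\in\cX$ have the components $\Lambda(\varphi_i,m_i)$, $m_i\ge1$, at distinct parameters $\varrho_i$, and be trivial elsewhere. Its distance from the root is $|\Lambda|=\sum m_i$. We use $|\Lambda|$ indices $A=(i,a)$, $0\le a<m_i$, in any fixed order. For $A=(i,a)$ and $B=(j,b)$ put
\begin{gather*}
G_{AB}=\frac{\partial_\lambda^a\,\partial_\mu^b}{a!\,b!}\,\frac{(\varphi_i^\lambda,\varphi_j^\mu)}{\lambda-\mu},\qquad
y_A=\frac{\partial_\lambda^a}{a!}\,\frac{\varphi_i^\lambda}{\lambda},\qquad
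\beta_A=\frac{\partial_\lambda^a}{a!}\,(\varphi_i^\lambda,\psi),
\end{gather*}
evaluated at $\lambda=\varrho_i$, $\mu=\varrho_j$. Here $\psi$ is any lift of $f$.

For $i=j$ the quotient is regular because $\varphi_i$ is null. The matrix $G$ is skew. Comparing coefficients and using $(\varphi_i,\varphi_i)=0$, we find for $a>b$
\[
G_{(i,a),(i,b)}=-\tfrac12\sum_{c=b+1}^{a}([\varphi_i]_c,[\varphi_i]_{a+b+1-c}).
\]
So only derivatives of $\varphi_i$ of order less than $m_i$ occur.

\begin{theorem}[Bianchi permutability of all orders]\label{thm:main}
Let $f:M\to S^n$ be isothermic.
\begin{enumerate}
\item Chains correspond bijectively to edge paths in $\cX$ starting at the root, with the parameters as labels. The last surface of a chain depends only on the end point $\Lambda$ of the path. We denote it by $f_\Lambda$.
\item The map $f_\Lambda:\tilde M\to S^n$ is admissible. Off a discrete set it is spanned by
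\begin{equation}\label{eq:pf}
\Pf\begin{pmatrix}G&y\\-y^T&0\end{pmatrix}\qquad\text{or}\qquad
\Pf\begin{pmatrix}G&y&\beta\\-y^T&0&\psi\\-\beta^T&-\psi&0\end{pmatrix},
\end{equation}
according as $|\Lambda|$ is odd or even. Both Pfaffians are linear in their $V$--valued entries.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a chain, with $R$ and $Z$ as in \eqref{eq:R}, define
\[
\Lambda_\varrho=\{v\in\cP_\varrho[t^{-1}]:\ Rv\text{ has no pole at }\varrho\}.
\]
For $v\ne0$ the Laurent series $Rv$ is $d^k_\lambda$--parallel on the connected set $\tilde M\setminus Z$. Its lowest coefficient is $d^k_\varrho$--parallel, and hence vanishes nowhere. Therefore
\begin{equation}\label{eq:RL}
\Lambda_\varrho(p)=R(p)^{-1}V[[t]]\qquad\text{for every }p\notin Z,
\end{equation}
and so $\Lambda\in\cX$.

The map $v\mapsto[Rv]_0$ embeds $\Lambda_\varrho/t\Lambda_\varrho$ isometrically into the space of $d^k_\varrho$--parallel sections. It is onto, because $\Lambda_\varrho/t\Lambda_\varrho$ has dimension $n+2$. By Lemma \ref{lem:tree}, the Darboux transforms $\hat L$ of $f_k$ with parameter $\varrho$ thus correspond bijectively to the neighbours of $\Lambda_\varrho$. The simple factor of such a step satisfies
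\[
\Gamma^{-1}V[[t]]=t^{-1}\hat L+\hat L^\perp+tV[[t]],
\]
and it is regular and invertible at all other finite parameters. By \eqref{eq:RL}, adding the step replaces $\Lambda_\varrho$ by the corresponding neighbour and leaves the other components unchanged. Induction on $k$ gives the bijection between chains and paths.

To recover $f_k$, let $F_\Lambda(p)$ be the space of $V$--valued rational functions $v(\lambda)$ with the following properties: the poles of $v$ lie in $\R_*$, its Laurent series at each $\varrho\in\R_*$ lies in $\Lambda_\varrho(p)$, and $v(\infty)\in L(p)$. Let $p\notin Z$. By \eqref{eq:R} and \eqref{eq:RL}, $v\in F_\Lambda(p)$ if and only if $Rv$ is a polynomial in $\cN(L_k(p))$, that is, a constant in $L_k(p)$. As $R(0)=1$,
\begin{equation}\label{eq:F}
\dim F_\Lambda(p)=1,\qquad L_k(p)=\{v(0):v\in F_\Lambda(p)\}.
\end{equation}
So $\Lambda$ determines $f_k$ off a discrete set, and everywhere by continuity. This proves (1). Admissibility follows from Lemma \ref{lem:singular}.

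For $B=(j,b)$ put
\[
u_B(\lambda)=\frac{\partial_\mu^b}{b!}\,\frac{\varphi_j^\mu}{\lambda-\mu}\Big|_{\mu=\varrho_j}.
\]
This is the principal part of $(\lambda-\varrho_j)^{-b-1}\varphi_j$ at $\varrho_j$. The $u_B$ are linearly independent, and $u_B(0)=-y_B$. The series $(u_B,\varphi_i)$ is regular at $\varrho_i$, and its $a$th coefficient is $G_{(i,a),B}$. By \eqref{eq:lattice}, $F_\Lambda(p)$ therefore consists of the functions
\[
v=c_0\psi+\sum_Bc_Bu_B\qquad\text{with}\qquad c_0\beta+Gc=0 .
\]
For these, $v(0)=c_0\psi-y^Tc$.

By \eqref{eq:F}, the matrix $(\beta\ G)$ has rank $|\Lambda|$ off $Z$. Hence $G$ has even rank at least $|\Lambda|-1$. If $|\Lambda|$ is even, $G$ is invertible and $v(0)$ is a multiple of $\psi+y^TG^{-1}\beta$. This vector times $\Pf G$ is the second Pfaffian in \eqref{eq:pf}. If $|\Lambda|$ is odd, the kernel of $G$ is spanned by the vector $c$ of signed principal sub--Pfaffians of size $|\Lambda|-1$. Then $c_0=0$, and $y^Tc$ is the first Pfaffian, up to sign.
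\end{proof}

\begin{example}
For $|\Lambda|=2$ there are two cases. Distinct parameters give Bianchi's formula
\[
\frac{(\varphi_1,\varphi_2)}{\varrho_1-\varrho_2}\,\psi-\frac{(\varphi_2,\psi)}{\varrho_1}\,\varphi_1+\frac{(\varphi_1,\psi)}{\varrho_2}\,\varphi_2 .
\]
A double parameter gives the light cone form of the Sym--type transform of \cite{clo}, where the dot denotes $\partial_\lambda$:
\[
\tfrac12(\dot\varphi,\dot\varphi)\,\psi-\frac{(\dot\varphi,\psi)}{\varrho}\,\varphi+(\varphi,\psi)\Big(\frac{\dot\varphi}{\varrho}-\frac{\varphi}{\varrho^2}\Big).
\]
\end{example}

A path in $\cX$ is a shuffle of paths in the trees $\cX_\varrho$, and all shuffles have the same end point. This gives:

\begin{cor}
For any chain and any reordering of its parameters, there is a chain with the reordered parameters and the same last surface.
\end{cor}

We call a chain \emph{reduced} if its path is a shortest path to its end point. Every chain can be made reduced by permuting steps and deleting pairs of mutually inverse steps. A chain with pairwise distinct parameters is reduced. A chain whose parameters are all equal is reduced exactly when $f_{j+1}\not\equiv f_{j-1}$ for all $j$.

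\subsection{Polynomial Killing fields}

A \emph{polynomial Killing field} of $f$, cf.\ \cite{bfpp}, is a polynomial $\xi=\sum\lambda^j\xi_j$ with smooth coefficients $\xi_j:\tilde M\to\so(V)$ such that $d\xi+\lambda[\eta,\xi]=0$. Its characteristic polynomial is independent of the point of $\tilde M$.

\begin{lemma}\label{lem:killing}
Let $\xi\neq0$ be a polynomial Killing field.
\begin{enumerate}
\item The field $\xi$ is not nilpotent.
\item It descends to $M$.
\item If $n=3$, then $q$ has no zeros, and $\xi(\lambda)$ has a non--zero real eigenvalue for some real $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\ge3$, $f$ misses a point, which we take as $\R v_\infty$. Put $W=(L\oplus\R v_\infty)^\perp$. By \eqref{eq:frame}, $d=D+\nu$, where $D$ preserves the splitting $L\oplus W\oplus\R v_\infty$ and $\nu=d\psi\wedge v_\infty$. Let $\delta(\mu)$ act by $\mu^{-1}$, $1$, $\mu$ on the three summands. Then
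\[
\delta(\mu)\cdot d_{\mu^2}=D+\mu(\nu+\eta).
\]
The Laurent polynomial $\delta(\mu)\xi(\mu^2)\delta(\mu)^{-1}$ is parallel for this connection. Let $\mu^e\zeta$, with $\zeta\not\equiv0$, be its term of highest degree. Then
\begin{equation}\label{eq:top}
[\nu+\eta,\zeta]=0,\qquad \delta(-1)\,\zeta\,\delta(-1)=(-1)^e\zeta .
\end{equation}

We claim that $\zeta$ is nowhere nilpotent. The function $\tr\zeta^j$ is the coefficient of $\mu^{ej}$ in $\tr\xi(\mu^2)^j$, so it is constant. If $\zeta$ were nilpotent at one point, it would thus be nilpotent everywhere. Take a point where $\zeta\ne0$ and $q\ne0$. By \eqref{eq:top}, the null line $\operatorname{im}\zeta^2$ is invariant under $\delta(-1)$, so it is $L$ or $\R v_\infty$. It is also invariant under $\nu+\eta$. But $(\nu+\eta)\psi=d\psi$ and $(\nu+\eta)v_\infty=-\tilde\omega$ are non--zero and $W$--valued. This proves the claim, and (1) follows.

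For (2) we use induction on the degree. Let $\gamma$ be a deck transformation. The coefficient $\xi_0$ is constant, so $\gamma^*\xi=\xi+\lambda\xi'$, where $\xi'$ is zero or a polynomial Killing field of smaller degree. By induction $\gamma^*\xi'=\xi'$. Hence $(\gamma^j)^*\xi=\xi+j\lambda\xi'$ has the same characteristic polynomial as $\xi$ for all $j$. Dividing by $j$ and letting $j\to\infty$ shows that $\xi'$ is nilpotent. By (1), $\xi'=0$.

Now let $n=3$. If $e$ is even, then $\zeta=K+c\,\psi\wedge v_\infty$ with $K\in\so(W)$, and the $v_\infty\wedge W$--component of $[\nu+\eta,\zeta]=0$ gives $K\,d\psi=c\,d\psi$. Since $K$ is skew and $W$ has rank three, $c=0$ and $K=0$, a contradiction. So $e$ is odd, and $\zeta=\psi\wedge u+v_\infty\wedge u'$ with $u,u'\in W$. At a zero of $q$, \eqref{eq:top} gives $d\psi(X)\wedge u=0$ for all $X$. Then $u=0$ and $\zeta$ is nilpotent there, which we have excluded.

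Finally, $\zeta$ has a non--zero eigenvalue $\vartheta$, which is real or imaginary. So $\xi(\mu^2)$ has an eigenvalue $\mu^e(\vartheta+o(1))$ as $\mu\to\infty$. As $e$ is odd, we can let $\mu\to\infty$ along the real or the imaginary axis so that $\mu^e\vartheta$ is real. The eigenvalue then has non--zero real part, and is therefore real.
\end{proof}

\begin{definition}
Let $\cG$ be the group of all $g=g'/h$ such that
\begin{itemize}
\item $g'$ is a polynomial in $\lambda$ with smooth coefficients $\tilde M\to\End(V)$, and $h\in\R[\lambda]$ has all its roots in $\R_*$;
\item $g$ is orthogonal, $dg+\lambda[\eta,g]=0$, $g(0)=1$ and $g\,\cN(L)=\cN(L)$.
\end{itemize}
\end{definition}

The Laurent series of $g\in\cG$ at $\varrho$ is an isometry of $\cP_\varrho[t^{-1}]$, so $\cG$ acts on $\cX$.

\begin{lemma}\label{lem:bounded}
Let $g\in\cG$.
\begin{enumerate}
\item The field $g$ descends to $M$.
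\item If $g\ne1$, its characteristic polynomial has a pole at some $\varrho\in\R_*$.
\item If for some $\Lambda\in\cX$ all $g^j\Lambda$, $j\ge0$, have the same multiplicities as $\Lambda$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational function $\det(g+1)$ is independent of the point and is non--zero at $\lambda=0$. So the Cayley transform $(g-1)(g+1)^{-1}$, multiplied by a suitable non--zero real polynomial, is a polynomial Killing field. Lemma \ref{lem:killing}(2) gives (1).

Since $g$ preserves the full rank $\R[[\lambda^{-1}]]$--module $\cN(L)$, its characteristic polynomial is regular at $\infty$. If it has no pole in $\R_*$, it is constant in $\lambda$. Then $g$ is unipotent, because $g(0)=1$. The Cayley transform is nilpotent, and $g=1$ by Lemma \ref{lem:killing}(1). This proves (2).

For (3), let $m$ be the multiplicity at $\varrho$. Then $t^mg^j\cP\subset g^j\Lambda_\varrho\subset t^{-m}\cP$ for all $j$. So $\sum_{j\ge0}g^j\cP$ is a finitely generated, $g$--stable $\cO$--module of full rank. Hence the characteristic polynomial is regular at every $\varrho$, and (2) applies.
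\end{proof}

\subsection{Relations between Darboux transforms}

We can now decide when two chains end at the same surface.

\begin{theorem}\label{thm:relations}
Let $f:M\to S^n$ be isothermic.
\begin{enumerate}
\item The group $\cG$ acts freely on $\cX$, and $f_\Lambda=f_{\Lambda'}$ if and only if $\Lambda'\in\cG\Lambda$. Thus $\cX/\cG$ is the set of all iterated Darboux transforms of $f$.
\item The group $\cG$ is non--trivial if and only if $f$ has a polynomial Killing field $\xi$ such that $\xi(\lambda)$ has a non--zero real eigenvalue for some real $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The action is free by Lemma \ref{lem:bounded}(3). For $g\in\cG$ we have $gF_\Lambda(p)=F_{g\Lambda}(p)$ and $g(0)=1$. So $f_{g\Lambda}=f_\Lambda$ by \eqref{eq:F}.

Conversely, let $f_\Lambda=f_{\Lambda'}$, and let $R,R'$ belong to chains ending at $\Lambda,\Lambda'$. The two last surfaces have the same differential $q$, hence the same associated family. By \eqref{eq:R} and \eqref{eq:RL}, $g=R'^{-1}R$ has all the defining properties of $\cG$ off a discrete set, and $g\Lambda=\Lambda'$. Write $g=g'/h$. For each real $\lambda$, the section $g'(\lambda)$ is parallel on the connected complement of this set, for a flat connection which is smooth on all of $\tilde M$. So it extends smoothly to $\tilde M$. By interpolation in $\lambda$, so do the coefficients of $g'$. The remaining conditions persist by continuity, and $g\in\cG$.

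(2) Let $1\ne g\in\cG$. By Lemma \ref{lem:bounded}(2), $g(\lambda)$ has an eigenvalue of modulus greater than one for real $\lambda$ near some $\varrho\in\R_*$. For generic such $\lambda$, the Cayley transform has an eigenvalue with positive real part, which must be real. Clearing denominators gives the required $\xi$.

Conversely, let $\xi$ be given. A non--zero real eigenvalue is simple, so it persists for all $\varrho$ in an open interval $I\subset\R_*$. For $\varrho\in I$, let $J_\varrho$ be the spectral projection of $\xi(\varrho)$ for its positive eigenvalue minus that for its negative eigenvalue. The spectrum is symmetric and independent of the point. So Hermite interpolation gives $J_\varrho=p_\varrho(\xi(\varrho))$, for an odd real polynomial $p_\varrho$ of degree at most $n+1$ with constant coefficients.

For distinct $\varrho_1,\dots,\varrho_N\in I$ and $c\in\R^N$ put
\[
\Theta=\sum_{i=1}^Nc_i\,\frac{\lambda}{\lambda-\varrho_i}\,p_{\varrho_i}(\xi(\lambda))=\sum_{j=0}^{n+1}h_j(\lambda)\,\xi(\lambda)^j .
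\]
We require each scalar function $h_j$ to vanish at $\infty$ to order greater than $(n+1)\deg\xi$. The number of these linear conditions on $c$ does not depend on $N$, so for large $N$ there is a solution $c\neq0$. Discard the indices with $c_i=0$. Then $\Theta$ is skew and parallel, and $\Theta(0)=\Theta(\infty)=0$. Its only poles are simple ones at the $\varrho_i$, with residues $c_i\varrho_iJ_{\varrho_i}$.

We show that for small real $\varepsilon\ne0$ all zeros of $\Delta=\det(1-\varepsilon\Theta)$ lie in $\R_*$. As $\Delta$ is independent of the point, we work at one point. Choose small disjoint discs in $\C\setminus\{0\}$ centred at the $\varrho_i$. Outside the discs $\Theta$ is bounded, so $\Delta$ has no zeros there.

On the disc around $\varrho_i$ put $t=\lambda-\varrho_i$. The holomorphic matrix $t\Theta$ has two simple eigenvalues $\pm\sigma(t)$, where $\sigma(0)\ne0$ and $\sigma$ is real for real $t$. On the complementary invariant subspace $t\Theta$ vanishes at $t=0$, so $\Theta$ is bounded there. Hence the zeros of $\Delta$ in the disc solve $t=\varepsilon\sigma(t)$ or $t=-\varepsilon\sigma(t)$. By Rouch\'e's theorem each equation has exactly one solution in the disc. This solution is real, by symmetry under conjugation.

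Therefore $g=(1+\varepsilon\Theta)(1-\varepsilon\Theta)^{-1}$ is orthogonal and parallel, has a denominator with all roots in $\R_*$, and satisfies $g(0)=g(\infty)=1$. Thus $1\ne g\in\cG$.
\end{proof}

Together with Lemma \ref{lem:killing}(3), this yields a simple criterion in codimension one.

\begin{cor}
For an isothermic surface in $S^3$, the map $\Lambda\mapsto f_\Lambda$ is injective if and only if $f$ has no non--zero polynomial Killing field. It is injective whenever $q$ has a zero, in particular when $M$ is compact of genus at least two.
\end{cor}

When $\cG$ is trivial, different jets give different surfaces. So the derivatives of order $m_i-1$ in \eqref{eq:pf} cannot be dispensed with.

\subsection{Closing conditions}

A deck transformation $\gamma$ acts on each $\cP_\varrho$ by pull--back. This action is the Taylor series at $\varrho$ of the holonomy of $d_\lambda$. It induces an action on $\cX$, given by
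\[
\gamma^*\Lambda(\varphi,m)=\Lambda(\gamma^*\varphi,m),
\]
which preserves multiplicities. By \eqref{eq:F} we have $f_{\gamma^*\Lambda}=f_\Lambda\circ\gamma$.

\begin{theorem}\label{thm:closing}
Let $f:M\to S^n$ be isothermic, and let $\Lambda\in\cX$ have the non--trivial components $\Lambda(\varphi_i,m_i)$ at the parameters $\varrho_i$. The following are equivalent.
\begin{enumerate}
\item The surface $f_\Lambda$ is closed.
\item $\gamma^*\Lambda=\Lambda$ for all deck transformations $\gamma$.
\item For all $i$ and $\gamma$ there is a scalar power series $h_{i,\gamma}$ with
\[
\gamma^*\varphi_i\equiv h_{i,\gamma}\,\varphi_i\mod(\lambda-\varrho_i)^{m_i}.
\]
\item Every surface in every reduced chain with end point $\Lambda$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (4) implies (1). Conditions (2) and (3) are equivalent by Lemma \ref{lem:tree}. The vertices on shortest paths to $\Lambda$ are obtained by lowering the $m_i$, which preserves (3). So (3) implies (4).

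It remains to show that (1) implies (2). If $f_\Lambda$ is closed, then $f_{\gamma^*\Lambda}=f_\Lambda$. By Theorem \ref{thm:relations}, $\gamma^*\Lambda=g\Lambda$ for some $g\in\cG$. By Lemma \ref{lem:bounded}(1) we have $\gamma^*g=g$, and so
\[
g^j\Lambda=(\gamma^j)^*\Lambda\qquad\text{for all }j\ge0 .
\]
The right--hand side has the same multiplicities as $\Lambda$. Lemma \ref{lem:bounded}(3) gives $g=1$.
\end{proof}

Thus every closed iterated transform can be reached through closed surfaces only. For two steps we obtain the following.

\begin{cor}
If a Darboux transform $f_1$ of $f$ is not closed, then $f$ is its only closed Darboux transform, for any parameter.
\end{cor}

In \cite{clo} a Sym--type transform is shown to close if $\varphi^\lambda$ has a multiplier for all $\lambda$ near $\varrho$. Theorem \ref{thm:closing} shows that the exact condition is to have a multiplier modulo $(\lambda-\varrho)^2$.

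\section{Closed Darboux transforms of surfaces of revolution}\label{sec:sor}

We finish by solving the closing problem in all orders for surfaces of revolution, which include the round cylinder studied in \cite{clo}.

Let $e_1,e_2\in V$ be orthonormal and spacelike, and put
\[
Y=e_1\wedge e_2,\qquad e_r=\cos\theta\,e_1+\sin\theta\,e_2,\qquad e_\theta=Ye_r .
\]
A conformally parametrised surface of revolution on $M=I\times\R/2\pi\Z$, with coordinate $s+i\theta$, has a lift $\psi=e_r+\chi(s)$. Here $\chi$ is a curve in $\{e_1,e_2\}^\perp$ with $(\chi,\chi)=-1$ and $(\chi',\chi')=1$. The surface is isothermic with
\[
\eta=2\psi\wedge(e_\theta\,d\theta-\chi'\,ds),
\]
where the factor $2$ matches the normalisation of the parameter in \cite{clo}. Direct differentiation shows that
\[
\xi=Y+\lambda\eta(\partial_\theta)=a\wedge e_\theta,\qquad a=e_r+2\lambda\psi,\qquad (a,a)=1+4\lambda,
\]
is a polynomial Killing field. It has non--zero real eigenvalues for $\lambda<-\frac14$, so $\cG$ is non--trivial.

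Rotations act on parallel sections by $\varphi\mapsto e^{-\alpha Y}\varphi(s,\theta+\alpha)$, with generator $\partial_\theta-Y=-\xi$. So the holonomy is $H=\exp(-2\pi\xi)$.

We call $\Lambda(\varphi,m)$ \emph{rotational} if $\xi\varphi\in\cO\varphi+t^m\cP$. Such a vertex is fixed by all rotations. If every component of $\Lambda$ is rotational, then $f_\Lambda$ is equivariant under the rotations $e^{\alpha Y}$, by \eqref{eq:F}. The \emph{resonance points} are the parameters $\frac{j^2-1}4$ with $j\in\Z$, $j\ge2$.

\begin{theorem}\label{thm:sor}
Let $f$ be a surface of revolution in $S^n$. Then $f_\Lambda$ is closed if and only if each non--trivial component $\Lambda_\varrho=\Lambda(\varphi,m)$ satisfies one of the following:
\begin{itemize}
\item $\Lambda(\varphi,m)$ is rotational;
\item $\varrho$ is a resonance point and $\Lambda(\varphi,m-1)$ is rotational.
\end{itemize}
For $\varrho<-\frac14$ there are exactly two rotational vertices of each multiplicity $m\ge1$. For $\varrho=-\frac14$ there is one with $m=1$ and none with $m\ge2$. For $\varrho>-\frac14$ they correspond to the $(m-1)$--jets of curves in $S^{n-2}$.
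\end{theorem}

\begin{proof}
By Theorem \ref{thm:closing}, we have to solve $H\varphi\equiv h\varphi\bmod t^m$. We evaluate at one point, so that $\cP=V[[t]]$.

Let $\varrho>-\frac14$ and $\tau=\sqrt{1+4\lambda}\in\cO$. The plane $\Pi$ spanned by $a$ and $e_\theta$ is positive definite. The map $H$ is the identity on $\Pi^\perp=\ker\xi$, and rotates $\Pi$ through the angle $2\pi\tau$. Write $\varphi=\varphi^\Pi+\varphi^\perp$. Since $\varphi$ is null, $[\varphi^\perp]_0\ne0$, and so $h\equiv1$. On $\Pi$, the map $H-1$ is $2\sin(\pi\tau)$ times a rotation. The closing condition is therefore
\[
\sin(\pi\tau)\,\varphi^\Pi\equiv0\mod t^m .
\]
In the same way, the vertex is rotational if and only if $\varphi^\Pi\equiv0\bmod t^m$. In that case it is a jet of null lines in $\Pi^\perp$, which has signature $(n-1,1)$. The factor $\sin(\pi\tau)$ has a simple zero at resonance points and is a unit otherwise. This proves the claim for $\varrho>-\frac14$.

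Let $\varrho<-\frac14$. Then $V[[t]]$ is the sum of two null eigenlines of $\xi$ and its definite kernel. The eigenvalues of $H$ on these three summands are distinct modulo $t$. So a solution lies in one summand modulo $t^m$, and this must be one of the two null lines.

Let $\varrho=-\frac14$. Then $\xi^3=-4t\xi$, so $\xi$ is nilpotent modulo $t^m$. Hence $-2\pi\xi=\log H$ is a polynomial in $H$ modulo $t^m$, and the closed vertices are the rotational ones. The only null eigenline of $\xi(\varrho)$ is spanned by $a(\varrho)$, which settles $m=1$.

Suppose that $m\ge2$. Then we may assume $\varphi=a+tw$ and $\xi\varphi\equiv h\varphi\bmod t^2$, with $h\in t\cO$. Pairing with $e_\theta$ gives $(a,\varphi)\equiv0\bmod t^2$. But $\varphi$ is null, so
\[
(a,\varphi)=\tfrac12(a,a)-\tfrac12t^2(w,w)\equiv2t\mod t^2,
\]
a contradiction.
\end{proof}

For $n=4$ and $m=1$ we recover the four cases found for the cylinder in \cite{clo}. In higher orders, each resonance point contributes at most one non--rotational step to a reduced chain of closed surfaces, and this must be the last step with that parameter. In particular, $f$ is the only closed Darboux transform of an isothermic bubbleton with the bubbleton's own parameter, as stated in \cite{clo}. The same--lobed multibubbletons of \cite{clo2} use different parameters and a multiple cover, and are covered by Theorem \ref{thm:closing} applied to that cover.

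\end{document}
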